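\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\AA{\mathcal{A}}
\def\CC{\mathcal{C}}
\def\FF{\mathcal{F}}
\def\ee{\mathbf{e}}
\def\mm{\mathbf{m}}

\begin{document}

\title{Totally noncommutative cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which cluster algebras have a totally noncommutative counterpart: a lift in which each cluster generates a free group (more generally, an orderable group without $\ZZ^2$), the exchange relations remain binomial, and the Laurent Phenomenon holds. Such lifts are known in rank two and for marked surfaces. We prove that a lift can exist only in finite mutation type. For connected quivers with at least three vertices that do not come from surfaces, we prove that a lift exists exactly in types $E_6$, $E_7$, $E_8$, except that one mutation class, $X_6$, is left undecided. The proof shows that every noncommutative mutation is a deformed Dehn twist, and that two linked mutations produce a surface.
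\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to find out how far noncommutative cluster theory extends beyond its known examples.

A commutative cluster algebra is built from the exchange relations
\begin{equation}\label{eq:FZ}
x'_k=x_k^{-1}\prod_i x_i^{[b_{ik}]_+}+x_k^{-1}\prod_i x_i^{[-b_{ik}]_+},
\end{equation}
where $[a]_+=\max(a,0)$. Each cluster generates a free abelian group, and by the Laurent Phenomenon its group algebra contains all cluster variables. In a quantum cluster algebra \cite{BZ} this group is replaced by a central extension. In two situations one can go all the way to a free group. The first is the rank two recursion of Kontsevich \cite{Ko},
\begin{equation}\label{eq:rank2}
x_{m+1}\,z\,x_{m-1}=1+x_m^{r_m},\qquad z=x_2^{-1}x_1x_2x_1^{-1},\quad r_{m+2}=r_m ,
\end{equation}
which is Laurent by \cite{Us,BR1} and positive by \cite{LS,Ru}. The second is the theory of noncommutative marked surfaces of Berenstein and Retakh \cite{BR2}, based on the relations
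\begin{equation}\label{eq:ptolemy}
x_{j\ell}=x_{jk}x_{ik}^{-1}x_{i\ell}+x_{ji}x_{ki}^{-1}x_{k\ell},\qquad
x_{ij}x_{kj}^{-1}x_{ki}=x_{ik}x_{jk}^{-1}x_{ji},
\end{equation}
and extended to tagged triangulations and orbifolds in \cite{BHR}. Both were meant as first cases of a general theory \cite{BR3}. The axioms proposed in \cite{BHR}, where the group of a cluster is expected to be almost free, are drawn from these two families.

We show that there is very little else. In Definition \ref{def:main} we call a lift of \eqref{eq:FZ} with the Laurent Phenomenon \emph{totally noncommutative} if its clusters generate orderable groups without subgroups $\ZZ^2$. A cluster variable may have any number of lifts, the group of coefficients is arbitrary, and neither positivity nor finite generation is assumed. Our main result (Theorem \ref{th:finite}) is that
\begin{center}
\emph{every totally noncommutative cluster algebra is of finite mutation type.}
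\end{center}
By the classification of Felikson, Shapiro and Tumarkin \cite{FST1,FST2}, only finitely many mutation classes then remain outside rank two, surfaces and orbifolds. For quivers there are eleven, and we settle ten of them (Theorem \ref{th:class}). The affine and elliptic types $E$ and the type $X_7$ have no lift. The types $E_6$, $E_7$, $E_8$ do. In particular, the cluster algebra of a Grassmannian of $k$-planes in $n$-space, $3\le k\le n-3$, has a totally noncommutative counterpart if and only if it is of finite type.

The reason is geometric, although the definition contains no geometry. Each mutation makes the group of a cluster act on a tree, and is a deformation of the corresponding Dehn twist. For two directions with $b_{jk}\ne0$, the Laurent Phenomenon forces the two trees to cross like two systems of curves on a surface. The exchange relation in a third direction traces an L-shaped path on this surface, and a mutation turns the path into a staircase. In the new seed the path must again be L-shaped. If the entries of the exchange matrix are large, the staircase and the new L enclose a large flat region, which produces a subgroup $\ZZ^2$.

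Several ideas here have earlier sources. Shende, Treumann and Williams \cite{STW} mutate configurations of curves by Dehn twists and obtain noncommutative cluster transformations of local systems. Goncharov and Kontsevich \cite{GK} do this for bipartite ribbon graphs. Our construction for $E_8$ uses these transformations, together with the method of upper bounds from \cite{BFZ,BR1}. The isomorphisms $\lambda_\pm$ and the twists $\tau$ below correspond to the monomial mutations and braid automorphisms of \cite{BR2,BHR}. The principle that crossing cyclic splittings come from a surface is due to Rips and Sela \cite{RS}, and our square complex is a case of Guirardel's core \cite{Gu}.

The atlases of \cite{STW,GK} exist for many quivers of infinite mutation type. This does not contradict our theorem, because their charts are not required to be generated by lifts of cluster variables. The informal axioms of \cite{BHR} do not state this requirement either, and we claim nothing about structures that lack it. We also leave open the type $X_6$ and the exceptional types that are not skew-symmetric.

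The Appendix contains the facts about orderable groups and skew fields that we use.

\section{Noncommutative clusters}

\subsection{Definition and main results}

Let $B$ be an indecomposable skew-symmetrizable $n\times n$ integer matrix, $n\ge2$. Seeds are indexed by the vertices $t$ of the $n$-regular tree, and $\mu_kt$ is the neighbor of $t$ in direction $k$. The exchange matrix at $t$ is $(b_{ij})=(b_{ij}^t)$, and $b_k\ne 0$ is its $k$-th column. Mutation at $k$ negates the $k$-th row and column, and changes the other entries by
$$b'_{ij}=b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+ .$$
The matrix $B$ is of \emph{finite mutation type} if only finitely many matrices occur. We write $\ee_1,\ldots,\ee_n$ for the standard basis of $\ZZ^n$. ``Orderable'' always refers to two-sided orderings, and $\QQ((G))$ is the Malcev--Neumann skew field of an ordered group $G$.

\begin{definition}\label{def:main}
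A \emph{noncommutative cluster algebra of type $B$} is a $\QQ$-algebra $\AA$ with a subgroup $H\subset\AA^\times$ of coefficients and nonempty sets $X_{i,t}\subset\AA^\times$ of cluster variables, where $X_{i,\mu_kt}=X_{i,t}$ for $i\ne k$. For every $t$, the group $G_t$ generated by $H,X_{1,t},\ldots,X_{n,t}$ must satisfy the following conditions.

(i) (Degrees) There is a homomorphism $\deg=(\deg_1,\ldots,\deg_n):G_t\to\ZZ^n$ equal to $0$ on $H$ and to $\ee_i$ on $X_{i,t}$.

(ii) (Exchange relations) Each $x'\in X_{k,\mu_kt}$ has the form
\begin{equation}\label{eq:exchange}
x'=w_++w_-,\qquad w_\pm\in G_t,\quad \deg w_\pm=[\pm b_k]_+-\ee_k,
\end{equation}
and the ratio $w_+w_-^{-1}$ belongs to $G_{\mu_kt}$ as well.

(iii) (Laurent Phenomenon) The elements of $G_t$ are linearly independent, and their span $\QQ G_t$ contains all the sets $X_{i,s}$.

(iv) (Localization) The group $G_t$ is orderable, and for each ordering the inclusion $\QQ G_t\subset\QQ((G_t))$ extends to a homomorphism $\AA\to\QQ((G_t))$.

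The algebra is \emph{totally noncommutative} if no $G_t$ contains a subgroup $\ZZ^2$.
\end{definition}

The condition on the ratio lifts the commutative identity $\hat y'_k=\hat y_k^{-1}$. It is automatic when the exchanged variable occurs once in each term, as in \eqref{eq:rank2} and \eqref{eq:ptolemy}; see Remark \ref{rem:ratio}. For orderable $G_t$, condition (iv) holds if $\AA$ is a universal localization of $\QQ G_t$ at nonzero elements. It also holds if $G_t$ is free and $\AA$ lies in its free skew field.

The definition is unchanged when $B$ is replaced by $-B$, which interchanges $w_+$ and $w_-$. It also passes to indecomposable principal submatrices: add the omitted variables to $H$.

\begin{example}
(a) For \eqref{eq:rank2} take $H=\langle z\rangle$ and one lift of each cluster variable. The groups $G_t=\langle x_m,x_{m+1}\rangle$ are free, and (iii) is the theorem of \cite{BR1}.

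(b) For an unpunctured marked surface take the algebra $\AA_\Sigma$ of \cite{BR2}. Let $H$ be generated by the boundary arcs, and lift an arc $\gamma$ to $\{x_\gamma,x_{\overline\gamma}\}$. By \cite[Section 3]{BR2}, the $G_t$ are the triangle groups, they are free, and $\AA_\Sigma$ is a universal localization of each $\QQ G_t$.
\end{example}

\begin{theorem}\label{th:finite}
If there is a totally noncommutative cluster algebra of type $B$, then $B$ is of finite mutation type.
\end{theorem}

We prove Theorem \ref{th:finite} in Section \ref{sec:stairs}.

A skew-symmetric $B$ is a quiver with $[b_{ij}]_+$ arrows from $i$ to $j$. By \cite{FST1}, a connected quiver of finite mutation type with at least three vertices either comes from a triangulated surface or is of one of the types
$$E_6,\ E_7,\ E_8,\quad \tilde E_6,\ \tilde E_7,\ \tilde E_8,\quad E_6^{(1,1)},\ E_7^{(1,1)},\ E_8^{(1,1)},\quad X_6,\ X_7 .$$

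\begin{theorem}\label{th:class}
Let $Q$ be a connected quiver with at least three vertices that does not come from a surface and is not of type $X_6$. A totally noncommutative cluster algebra of type $Q$ exists if and only if $Q$ is of type $E_6$, $E_7$ or $E_8$.
\end{theorem}

This follows from the list above and Theorems \ref{th:finite}, \ref{th:no} and \ref{th:yes}.

\begin{corollary}
Let $3\le k\le n/2$. The quiver of the Grassmannian $Gr(k,n)$ is the type of a totally noncommutative cluster algebra if and only if $k=3$ and $n\le8$.
\end{corollary}

\begin{proof}
The quivers of $Gr(3,6)$, $Gr(3,7)$, $Gr(3,8)$ have types $D_4$, $E_6$, $E_8$ \cite{Sc}, and these diagrams are contained in $E_8$. In all other cases the standard grid quiver contains that of $Gr(3,9)$ or $Gr(4,8)$, and these have types $E_8^{(1,1)}$ and $E_7^{(1,1)}$.
\end{proof}

\subsection{The tree of a mutation}

From here to the end of Section \ref{sec:no} we fix a totally noncommutative cluster algebra. We fix a seed $t$ and write $G=G_t$, $X_i=X_{i,t}$. In this subsection $G'=G_{\mu_kt}$, and primes refer to the seed $\mu_kt$. Thus every $x\in X_k$ has an exchange relation $x=w'_++w'_-$ in $\QQ G'$.

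Choose a linear form $\xi$ on $\ZZ^n$ with $\xi(b_k)>0$. Order $G$ so that $g>1$ whenever $\xi(\deg g)>0$, and let $\varphi:\AA\to\QQ((G))$ be given by (iv). Let $R\subset\QQ((G))$ be the ring of finite sums of series $f_0+f_1+\cdots$, where $f_m\in\QQ G$ is homogeneous of degree $v+mb_k$ for some fixed $v$.

\begin{proposition}\label{pr:lambda}
The assignments $x'\mapsto w_\pm$ extend to isomorphisms $\lambda_\pm:G'\to G$ that are the identity on $G\cap G'$. The inverse of $\lambda_\pm$ is $\lambda'_\mp$.
\end{proposition}

\begin{proof}
The series $f_0+f_1+\cdots$ with $f_0\in G$ form a group. It contains $G$ and every $\varphi(x')=w_-+w_+$, hence it contains $\varphi(G')$. Taking the term $f_0$ gives a homomorphism $\lambda_-$, which is the identity on $G\cap G'$. Replacing $B$ by $-B$ gives $\lambda_+$. On degrees, $\lambda_\pm$ acts by the linear map
\begin{equation}\label{eq:E}
\ee_k\mapsto[\pm b_k]_+-\ee_k,\qquad \ee_i\mapsto\ee_i\quad(i\ne k).
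\end{equation}
For $x\in X_k$ it follows that $\deg\lambda_-(w'_+)=\ee_k$ and $\deg\lambda_-(w'_-)=\ee_k+b_k$. Comparing terms of degree $\ee_k$ in $x=\varphi(w'_+)+\varphi(w'_-)$ gives $\lambda_-(w'_+)=x$. So $\lambda_-\lambda'_+$ is the identity. The other three identities follow by interchanging the two seeds and by replacing $B$ with $-B$.
\end{proof}

\begin{remark}\label{rem:ratio}
This proof does not use the condition on the ratio. Suppose that $w_-=px^{-1}q$ with $x\in X_k$ and $p,q\in G\cap G'$. Then $x'=\lambda'_+(w_-)=p(w'_+)^{-1}q$, so
$$w'_-=x-w'_+=q\,(w_-^{-1}-x'^{-1})\,p=q\,w_-^{-1}w_+\,x'^{-1}p .$$
Hence $w_-^{-1}w_+\in G'$. Its conjugate by $x'$ is $w_+w_-^{-1}$, so the condition on the ratio holds.
\end{remark}

For $x\in X_k$ put $y_x=w'_-(w'_+)^{-1}\in G\cap G'$. Then $\deg y_x=b_k$ and $x=(1+y_x)w'_+$.

Suppose that $G$ acts on an oriented tree with a base vertex $o$, and that the edges $\ell$ carry labels $y(\ell)\in G$ with $y(g\ell)=gy(\ell)g^{-1}$. Let the geodesic $[o,go]$ traverse edges with labels $y_1,\ldots,y_s$, and let $\epsilon_i=1$ or $-1$ according as the $i$-th edge is traversed forwards or backwards. Define
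\begin{equation}\label{eq:L}
\begin{gathered}
\kappa(g)=\sum_i\epsilon_iy_i,\qquad \tau(g)=y_1^{\epsilon_1}\cdots y_s^{\epsilon_s}\,g,\\
L_\pm(g)=(1+y_1^{\pm1})^{\epsilon_1}\cdots(1+y_s^{\pm1})^{\epsilon_s}\,g .
\end{gathered}
\end{equation}
The maps $\tau$ and $L_\pm$ are multiplicative. Inverses in $L_\pm$ are expanded in powers of $y_i^{\pm1}$. A path is \emph{directed} if it traverses all its edges forwards.

\begin{proposition}\label{pr:tree}
There is such a tree $T_k$, with base vertex $o_k$ and determined by its function $\kappa=\kappa_k$, with the following properties.

(a) Each label $y(\ell)$ has degree $b_k$ and fixes $\ell$.

(b) The sets $H$ and $X_i$, $i\ne k$, fix $o_k$. For $x\in X_k$ there is an edge $o_k\to xo_k$ labelled $y_x$. For each relation \eqref{eq:exchange} we have $w_+o_k=w_-o_k$, and there is an edge $w_-o_k\to o_k$ labelled $w_+w_-^{-1}$. Every edge is a translate of an edge of the first kind, and also of one of the second kind.

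(c) Both $\lambda_\pm$ identify the $k$-th tree of the seed $\mu_kt$ with $T_k$, reversing orientations and inverting labels.

(d) We have $\lambda_-\lambda_+^{-1}=\tau$, and $\lambda_\mp(f)=L_\pm(f)$ for all $f\in\QQ G\cap\QQ G'$, where $\lambda_\mp$ is extended linearly to $\QQ G'$.
\end{proposition}

\begin{proof}
The homomorphism $K=\varphi\lambda_-^{-1}:G\to R^\times$ fixes $G\cap G'$, and $K(x)=(1+y_x)^{-1}x$ for $x\in X_k$. Define $\kappa$ by $K(g)=(1-\kappa(g)+\cdots)g$, where the dots stand for terms of degrees $2b_k,3b_k,\ldots$. Then $\kappa$ takes values in the free abelian group $V$ on the elements of degree $b_k$. It satisfies $\kappa(gh)=\kappa(g)+g\kappa(h)g^{-1}$, it vanishes on $G\cap G'$, and $\kappa(x)=y_x$.

Let $G$ act on $V$ by $g\cdot v=\kappa(g)+gvg^{-1}$, and put $o_k=0$. Let $T_k$ be the graph whose vertices form the orbit of $0$ and whose edges are the translates of the edges $0\to y_x$. It is connected, because each generator of $G$ fixes $0$ or moves it along an edge. Every edge has the form $v\to v+y$, and we label it $y$. Since $\kappa(y_x)=0$, the label fixes the edge.

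The difference of two fixed points of $y$ is invariant under conjugation by $y$. So it is a combination of elements of degree $b_k$ that commute with a nontrivial power of $y$. By Lemma \ref{le:cyclic} it is a multiple of $y$. Hence, for each $y$ and each integer $m$, at most one edge raises the coefficient of $y$ from $m$ to $m+1$. Therefore every edge separates, and $T_k$ is a tree. It also follows that distance in $T_k$ is the $\ell^1$-distance in $V$, so that $\kappa$ determines $T_k$.

For a relation \eqref{eq:exchange} with $y=w_+w_-^{-1}$ we have $K(w_-)=(1+y)w_-$ and $K(y)=y$. Thus $\kappa(w_\pm)=-y$. The elements $w_-$ generate $G$ together with $H$ and the $X_i$, $i\ne k$. So the translates of the corresponding edges connect all vertices of the tree, and therefore exhaust its edges. This proves (a) and (b). Part (c) follows from $\kappa'(x')=y^{-1}$ and $\kappa(w_\pm)=-y$.

The first identity in (d) holds on generators, since $\lambda_-(w'_-)=y_xx$. Next, $L_+$ extends termwise to an endomorphism of $R$. It fixes $y_x$, so $L_+K$ is the identity on generators, and hence on $G$. For $f\in\QQ G\cap\QQ G'$ we have $f=\varphi(f)=K(\lambda_-f)$, so $L_+(f)=\lambda_-(f)$. Replacing $B$ by $-B$ inverts all labels and gives the remaining identity.
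\end{proof}

By (b), $\deg_kg$ is the signed length of $[o_k,go_k]$. We call $g$ \emph{$k$-positive} if this path is directed. In particular, a $k$-positive element with $\deg_kg=0$ fixes $o_k$.

\subsection{Regular elements}

We call $f\in\QQ G$ \emph{$k$-regular} if $L_+(f)\in\QQ G$ for the tree $T_k$. By Proposition \ref{pr:tree}(d), all cluster variables are $k$-regular. For any coset of $\ZZ b_k$, the part of a $k$-regular element with degrees in that coset is again $k$-regular.

Cut $[o_k,go_k]$ into maximal runs of edges with equal labels. Let the runs have labels $y_1,\ldots,y_s$ and signed lengths $n_1,\ldots,n_s\neq0$. The \emph{class} of $g$ is the set of elements $g_\mm=y_1^{m_1}\cdots y_s^{m_s}g$, $\mm\in\ZZ^s$.

\begin{lemma}\label{le:class}
The classes partition $G$, and the $g_\mm$ are distinct. Identify the span of a class with $\QQ[u_1^{\pm1},\ldots,u_s^{\pm1}]$ by $g_\mm\mapsto u^\mm$. Then $L_+$ acts on it as multiplication by $\prod_i(1+u_i)^{n_i}$. Consequently:

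(a) If $f$ is homogeneous and $k$-regular, then all its terms are $k$-positive.

(b) If $\deg_kw=-1$, $\deg y=b_k$ and $w+yw$ is $k$-regular, then $\kappa_k(w)=-y$.
\end{lemma}

\begin{proof}
Put $h_i=y_1^{m_1}\cdots y_i^{m_i}$. Move the $i$-th run by $h_{i-1}$, or equivalently by $h_i$. The resulting runs form a path from $o_k$ to $g_\mm o_k$, with labels $h_{i-1}y_ih_{i-1}^{-1}$. Consecutive labels are still different, so this path is the geodesic. By Lemma \ref{le:cyclic}, no nontrivial power of $y_i$ commutes with $y_{i+1}$. So the labels determine $m_1,\ldots,m_{s-1}$, and then $g_\mm$ determines $m_s$. Substituting the new labels gives $(g_\mm)_{\mm'}=g_{\mm+\mm'}$. This proves the statements about classes and about $L_+$.

Thus $f$ is $k$-regular if and only if its component in each class is divisible by $\prod_{n_i<0}(1+u_i)^{-n_i}$. A nonzero homogeneous Laurent polynomial is not divisible by $1+u_i$, which gives (a).

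In (b), the class of $w$ has some $n_i<0$. The component of $w+yw$ in this class is $1$ or $1+u^\mm$ with $\sum m_j=1$. It is divisible by $1+u_i$ only if it equals $1+u_i$. So $n_i=-1$, and no other $n_j$ is negative. Since $\sum n_j=-1$, we get $s=1$ and $y=y_1$.
\end{proof}

\subsection{Pairs of mutations and surfaces}

We say that $j,k$ are \emph{independent} if $b_j$ and $b_k$ are linearly independent. This always holds when $b_{jk}\ne0$, and it is preserved by $\mu_j$ and $\mu_k$. Throughout this subsection $j,k$ are independent.

\begin{lemma}\label{le:positive}
Both terms of an exchange relation in direction $j$ are $k$-positive.
\end{lemma}

\begin{proof}
Their degrees differ by $b_j\notin\ZZ b_k$. So each term is $k$-regular, and Lemma \ref{le:class}(a) applies.
\end{proof}

\begin{lemma}\label{le:persist}
If $\pm b_{jk}\ge0$, then $\lambda_\pm:G_{\mu_jt}\to G$ identifies the $k$-th tree of the seed $\mu_jt$ with $T_k$.
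\end{lemma}

\begin{proof}
Replacing $B$ by $-B$ if necessary, we may assume that the sign is $+$. Put $\beta=b_{jk}\ge0$. By \eqref{eq:E}, $\lambda_+$ preserves $\deg_k$ and takes the mutated $k$-th column to $b_k$. Use $\lambda_+$ to transport the $k$-th tree of $\mu_jt$ to $G$, and let $\kappa'$ be its function. We must show that $\kappa'=\kappa_k$.

Both vanish on $H$ and on $X_i$ for $i\ne j,k$. For $x\in X_j$, the element $\lambda_+^{-1}(x)$ is a term of the exchange relation of $x$ at $\mu_jt$, and its $k$-th degree is $0$. By Lemma \ref{le:positive} at the seed $\mu_jt$, we get $\kappa'(x)=0=\kappa_k(x)$.

Now take $x'=w+yw\in X_{k,\mu_kt}$, where $w=w_-$. By Lemma \ref{le:positive}, $w$ fixes $o_j$, and $[o_j,yo_j]$ is a directed path of length $\beta$ in $T_j$. Let $d_1,\ldots,d_\beta$ be its labels. By Proposition \ref{pr:tree}(d) in direction $j$,
\begin{equation}\label{eq:layers}
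\lambda_+(x')=w+(1+d_1^{-1})\cdots(1+d_\beta^{-1})\,yw .
\end{equation}
This element is regular for the transported tree, because $x'$ is a cluster variable. Its part with degrees in $\deg w+\ZZ b_k$ is $w+yw$. So Lemma \ref{le:class}(b) gives $\kappa'(w)=-y=\kappa_k(w)$. We have now compared $\kappa'$ and $\kappa_k$ on a generating set of $G$.
\end{proof}

We use the following elementary fact. If $[v,gv]$ is a nontrivial directed path in an oriented $G$-tree, then its translates by the powers of $g$ form a directed line, which is the axis of $g$.

\begin{proposition}\label{pr:cross}
Let $\ell$ be an edge of $T_k$.

(a) If $b_{jk}\ne0$, then $y(\ell)$ translates a directed line $A(\ell)\subset T_j$ by $b_{jk}$. If $b_{jk}=0$, then $y(\ell)$ fixes exactly one vertex of $T_j$, which we denote by $A(\ell)$. If $\ell=[o_k,xo_k]$ with $x\in X_k$, then $o_j\in A(\ell)$.

(b) Define $A(f)\subset T_k$ for edges $f$ of $T_j$ in the same way. Then $f\subset A(\ell)$ if and only if $\ell\subset A(f)$.
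\end{proposition}

\begin{proof}
We may assume that $b_{jk}\ge0$, so that $b_{kj}\le0$.

(a) It suffices to treat $\ell=[o_k,xo_k]$. Both terms of $x=w'_++w'_-$ are $j$-positive at the seed $\mu_kt$. By Lemma \ref{le:persist}, their images $x$ and $y_xx$ under $\lambda_-$ are $j$-positive at $t$. Since $x$ fixes $o_j$, the path $[o_j,y_xo_j]$ is directed of length $b_{jk}$. If $y_x$ fixed an edge of $T_j$, it would commute with the label of that edge. Lemma \ref{le:cyclic} rules this out.

(b) There is nothing to prove if $b_{jk}=0$. Otherwise we may take for $\ell$ the edge $wo_k\to o_k$, in the notation of \eqref{eq:layers}. After a translation by a power of $y$, we may assume that $f\subset A(\ell)$ is the edge of $[o_j,yo_j]$ labelled $d_i$.

By Lemma \ref{le:persist}, the element \eqref{eq:layers} is $k$-regular. Hence so is its homogeneous part $\sum_id_i^{-1}yw$. By Lemma \ref{le:class}(a), the path from $o_k$ to $d_i^{-1}ywo_k=d_i^{-1}wo_k$ is directed. Preceding it by $\ell$, we get a directed path from $wo_k$ to $d_i^{-1}wo_k$. So $\ell$ lies on the axis $A(f)$ of $d_i$. The converse follows by interchanging $j$ and $k$.
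\end{proof}

In the situation of (b) we say that $\ell$ and $f$ \emph{cross}. Define the \emph{core}
$$\CC=\bigcup_\ell \ell\times A(\ell)\ \cup\ \bigcup_fA(f)\times f\ \subset\ T_k\times T_j,$$
and put $o=(o_k,o_j)$. If $b_{jk}\ne0$, every edge of $\CC$ lies on exactly two squares. So $\CC$ is a square-tiled surface away from its vertices.

The edges $g[o,xo]$, for $g\in G$ and $x\in X_j\cup X_k$, form a connected graph with vertex set $Go$. By Proposition \ref{pr:cross}(a), this graph lies in $\CC$ and meets every piece in the union above. Hence $\CC$ is connected.

Removing the interiors of $\ell$ and $f$ cuts each tree in two. The four products of these halves are the \emph{quadrants} of $(\ell,f)$.

\begin{lemma}\label{le:quadrant}
If $\ell$ and $f$ cross, then $Go$ meets all four quadrants. If they do not cross, then $\CC$ misses one of the quadrants.
\end{lemma}

\begin{proof}
For the first claim, take an edge $g[o,xo]$ lying over $\ell$ and translate it by large positive and negative powers of $y(\ell)$.

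For the second, $A(\ell)$ lies on one side of $f$, and $A(f)$ lies on one side of $\ell$. The edges of $\CC$ over $\ell$ lie in $\ell\times A(\ell)$, and those over $f$ lie in $A(f)\times f$. So no edge of $\CC$ leaves the quadrant opposite to these two sides. As $\CC$ is connected and meets other quadrants, it misses this one.
\end{proof}

\begin{lemma}\label{le:flat}
Let $\beta=b_{jk}>0$ and $\gamma=-b_{kj}$. There are no directed paths $\ell_0\cdots\ell_\gamma$ in $T_k$ and $f_0\cdots f_\beta$ in $T_j$ such that every $\ell_a$ crosses every $f_b$.
\end{lemma}

\begin{proof}
Otherwise $y=y(\ell_0)$ and $y'=y(\ell_\gamma)$ both take $f_0$ to $f_\beta$. Then $y^{-1}y'$ has degree $0$ and commutes with $d=y(f_0)$. So $y=y'$ by Lemma \ref{le:cyclic}. On the other hand, $d^{-1}\ell_0=\ell_\gamma$, so $d^{-1}yd=y'=y$. Thus $y$ and $d$ commute and have independent degrees, and they generate $\ZZ^2$.
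\end{proof}

\subsection{Staircases and proof of Theorem \ref{th:finite}}\label{sec:stairs}

\begin{proposition}\label{pr:bound}
Suppose that $b_{21}=\beta$, $b_{12}=-\gamma$, $b_{13}=p$ and $b_{23}=-q$, where $\beta,\gamma,p,q>0$. Then the entry $r=p\beta-q$ that replaces $b_{23}$ under $\mu_1$ satisfies $r<(3\gamma+6)\beta$.
\end{proposition}

\begin{proof}
Suppose that $r\ge(3\gamma+6)\beta$. We work in the core $\CC\subset T_1\times T_2$, with $T_1$ horizontal. Choose an exchange relation $w_++w_-$ in direction $3$. Put $g=\tau(w_+w_-^{-1})$, where $\tau=\lambda_-\lambda_+^{-1}$ belongs to direction $1$. We describe $g$ in two ways.

\emph{Step 1: the L-shaped path.} By Lemma \ref{le:persist}, $\lambda_+$ identifies the third tree of $\mu_1t$ with $T_3$. So $\lambda_+^{-1}(w_+w_-^{-1})$ is a label of the former, and is conjugate to the ratio of the two terms of an exchange relation at $\mu_1t$. Applying $\lambda_-$, we get $g=hv_+v_-^{-1}h^{-1}$, where $v_\pm$ are the images of these terms.

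The map $\lambda_-$ identifies the second tree of $\mu_1t$ with $T_2$, and the first one with $T_1$ reversed. The entries $(1,3)$ and $(2,3)$ at $\mu_1t$ are $-p$ and $r$. By Lemma \ref{le:positive}, the path $ho\to hv_+o\to gho$ therefore consists of a directed vertical segment of length $r$, followed by a directed horizontal segment of length $p$.

So $g$ has directed axes $A_1\subset T_1$ and $A_2\subset T_2$. In suitable coordinates on the plane $A_1\times A_2$, the orbit $Go$ contains the points
$$P_m=(mp,\,mr),\qquad Q_m=(mp,\,(m+1)r),\qquad m\in\ZZ .$$

\emph{Step 2: the staircase.} By Lemma \ref{le:positive}, $w_+$ fixes $o_2$ and $[o_1,w_+o_1]$ is a directed path $\ell_1\cdots\ell_p$. Likewise $w_-$ fixes $o_1$ and $[o_2,w_-o_2]$ is directed.

We claim that $o_2\in A(\ell_i)$. Otherwise some edge $f$ separates $o_2$ from $A(\ell_i)$. Then the points $o$, $w_+o$ and the strip $\ell_i\times A(\ell_i)$ meet all four quadrants of $(\ell_i,f)$, although these edges do not cross. This contradicts Lemma \ref{le:quadrant}.

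Put $h_0=1$ and $h_i=y(\ell_1)\cdots y(\ell_i)$, so that $g=h_pw_+w_-^{-1}$. The edges $\ell'_i=h_{i-1}\ell_i$ form a directed path from $o_1$ to $go_1$, which is one period of $A_1$. The segment $F_i=[h_{i-1}o_2,h_io_2]$ is directed, has length $\beta$, and lies on $A(\ell'_i)$. Thus $\ell'_i\times F_i\subset\CC$.

The path $F_1\cdots F_p$ goes from $o_2$ to $h_po_2$. The path from $go_2$ to $h_po_2=gw_-o_2$ is directed too. The nearest-point projection to $A_2$ does not decrease along a directed path, and it is greater by $r$ at $go_2$ than at $o_2$. So $F_1\cdots F_p$ contains a segment of $A_2$ of length $r$. This segment contains at least $3\gamma+5$ consecutive blocks $F_i$.

\emph{Step 3: the flat region.} The corresponding rectangles $\ell'_i\times F_i$ form a rising chain in $A_1\times A_2$, of total width at most $p$ and total height at most $r$. Cut the plane into boxes along the vertical lines at multiples of $p$ and the horizontal lines at multiples of $r$. The chain passes through at most three boxes, and at most one of its rectangles is cut. So $\gamma+2$ consecutive rectangles lie in one box $[mp,(m+1)p]\times[m'r,(m'+1)r]$. Renumber them $1,\ldots,\gamma+2$.

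Suppose that $m'\le m$. Let $i\le i'$, and let $f$ be an edge of $F_{i'}$. The upper left quadrant of $(\ell'_i,f)$ contains $Q_m$. The lower right quadrant contains the lower right corner of $\ell'_i\times F_i$. The other two contain $P_{\pm M}$ for large $M$. By Lemma \ref{le:quadrant}, $\ell'_i$ crosses $f$. In particular $\ell'_1,\ldots,\ell'_{\gamma+1}$ cross all $2\beta$ edges of $F_{\gamma+1}F_{\gamma+2}$. This contradicts Lemma \ref{le:flat}.

Suppose that $m'>m$. Now take $i\ge i'$, and use $P_{m+1}$ for the lower right quadrant and the upper left corner of $\ell'_i\times F_i$ for the upper left one. We find that $\ell'_2,\ldots,\ell'_{\gamma+2}$ cross all edges of $F_1F_2$, which is the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}]
We may assume that $n\ge3$. It suffices to show that $|b_{ij}b_{ji}|\le4$ in every seed. Suppose instead that $b_{21}=\beta>0$ and $b_{12}=-\gamma$, with $\beta\gamma\ge5$. The matrix is indecomposable, so after renumbering $(b_{13},b_{23})\ne(0,0)$.

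Mutate at $1,2,1,2,\ldots$. Just before the $m$-th mutation, the third column has an entry $p_m$ in the row being mutated and an entry $-p_{m-1}$ in the other of the first two rows. These numbers satisfy
\begin{equation}\label{eq:rec}
p_{m+1}+p_{m-1}=\beta_m[p_m]_+,
\end{equation}
where $\beta_m=\beta$ for odd $m$ and $\beta_m=\gamma$ for even $m$.

By Proposition \ref{pr:bound}, there is a constant $M$ such that $p_{m+1}<M$ whenever $p_{m-1},p_m>0$. If $p_m>0\ge p_{m-1}$, then $p_{m+1}\ge\beta_mp_m>0$, and
$$M>p_{m+2}=\beta_{m+1}p_{m+1}-p_m\ge 4p_{m+1}/\beta_m .$$
So $p_{m+1}$ is bounded above by a constant whenever $p_m>0$. Moreover $p_{m+1}\ge-p_{m-1}$ always, with equality if $p_m\le0$. By induction the sequence is bounded. The recursion is reversible, so the sequence is periodic.

Let $s_1$ and $s_2$ be the sums of $[p_m]_+$ over the odd and the even $m$ in a period of even length. Summing \eqref{eq:rec} gives $2s_2\ge\beta s_1$ and $2s_1\ge\gamma s_2$. Since $\beta\gamma>4$, we get $s_1=s_2=0$. So all $p_m\le0$, and \eqref{eq:rec} forces all $p_m=0$. This contradiction proves the theorem.
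\end{proof}

\section{Exceptional types}

\subsection{Main results}

\begin{theorem}\label{th:no}
There is no totally noncommutative cluster algebra of type $X_7$, or of type $\tilde E_n$ or $E_n^{(1,1)}$ for $n=6,7,8$.
\end{theorem}

\begin{theorem}\label{th:yes}
There are totally noncommutative cluster algebras of types $E_6$, $E_7$ and $E_8$ in which every $G_t$ is a free group of rank $8$.
\end{theorem}

We prove Theorem \ref{th:no} in Section \ref{sec:no} and Theorem \ref{th:yes} in Section \ref{sec:yes}.

\subsection{Cyclic orders and proof of Theorem \ref{th:no}}\label{sec:no}

Fix a vertex $0$ of the quiver and an edge $\ell$ of $T_0$, and put $y=y(\ell)$. Consider the vertices $i$ with $|b_{i0}|=1$. For each of them, $y$ shifts its axis $A_i\subset T_i$ by one edge. For an edge $f\subset A_i$, let $D(f)$ be the set of $g\in G$ such that $go_i$ lies on the side of $f$ towards which $y$ shifts. Write $f<f'$ if $D(f)\supsetneq D(f')$. This partial order is invariant under $y$, and $f<yf$. By Lemma \ref{le:quadrant}, crossing edges are incomparable.

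\begin{lemma}\label{le:order}
(a) If $i,j$ are independent and $b_{ij}=0$, then every edge of $A_i$ is comparable with every edge of $A_j$.

(b) One can choose edges $f_i\subset A_i$ so that $f_i<f_j<yf_i$ whenever $i,j$ are as in (a), $b_{i0}=1$ and $b_{j0}=-1$.
\end{lemma}

\begin{proof}
(a) Let $f\subset A_i$ and $f'\subset A_j$. For large $m$, the element $y^m$ lies in both $D(f)$ and $D(f')$, and $y^{-m}$ lies in neither. By Lemma \ref{le:quadrant}, one of the two sets contains the other. They are different: $f$ has the form $g[o_i,xo_i]$ with $x\in X_i$, and $go_j=gxo_j$.

(b) Write $y=hw_+w_-^{-1}h^{-1}$ for an exchange relation in direction $0$. By Lemma \ref{le:positive}, the step from $h$ to $hw_+$ crosses one edge $f_i\subset A_i$ if $b_{i0}=1$, and does not move in $T_j$ if $b_{j0}=-1$. The step from $hw_+$ to $yh$ crosses one edge $f_j\subset A_j$ and does not move in $T_i$. So $hw_+\in D(f_i)\setminus D(f_j)$ and $yh\in D(f_j)\setminus D(yf_i)$. Now apply (a).
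\end{proof}

\begin{proposition}\label{pr:star}
No vertex $0$ has four neighbors $i$ with $|b_{i0}|=1$ that are pairwise independent and pairwise non-adjacent.
\end{proposition}

\begin{proof}
By Lemma \ref{le:order}(a), the edges of the four axes are totally ordered. The order is periodic under $y$, so it defines a cyclic order on the four neighbors. Suppose that exactly two of them have $b_{i0}=1$. By Lemma \ref{le:order}(b), these two are next to each other in the cyclic order.

Mutation at a neighbor $i$ changes the sign of $b_{i0}$ and leaves the columns of the other three neighbors unchanged. By Lemma \ref{le:persist} and Proposition \ref{pr:tree}(c), one of $\lambda_\pm$ identifies all five trees of the new seed with the old ones, except that $T_i$ is reversed. So the cyclic order stays the same. By such mutations we can make $b_{i0}=1$ for two opposite neighbors and $b_{i0}=-1$ for the other two, a contradiction.
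\end{proof}

\begin{proof}[Proof of Theorem \ref{th:no}]
Each affine or elliptic type $E$ has a seed that consists of a double arrow, three oriented triangles on it, and a tail at the apex of each triangle. These are the quivers $T_{\mathbf n,\mathbf w}$ of \cite{GrK} with $\mathbf w=(1,1,1)$ and $\mathbf n=(3,3,2)$, $(4,3,2)$, $(5,3,2)$, $(3,3,3)$, $(4,4,2)$, $(6,3,2)$. After mutations along the tails, each of them contains the full subquiver
$$u\Rightarrow v,\qquad v\to a_s\to u\quad(s=1,2,3),\qquad a_s\to z_s\quad(s=1,2).$$
Mutating at $a_1,a_2,u,a_3$, in this order, turns it into
$$a_3\to u,\qquad a_3\to v,\qquad a_s\to a_3,\qquad v\to z_s\to a_s\qquad(s=1,2).$$
The neighbors $u,v,a_1,a_2$ of $a_3$ are pairwise non-adjacent, and their columns have different supports. This contradicts Proposition \ref{pr:star}.

The quiver $X_7$ consists of three triangles $i_s\to0\to j_s\Rightarrow i_s$, $s=1,2,3$. Vertices $i_s,j_s$ of one triangle are independent of, and not adjacent to, those of another. Let $f_s\subset A_{i_s}$ and $f'_s\subset A_{j_s}$ be given by Lemma \ref{le:order}(b). We may assume that $f_1<f_2<f_3$. Then
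$$y^{-1}f'_2<f_1<f_2<f_3<f'_2 .$$
So $f_2$ is comparable with every edge of $A_{j_2}$, and hence crosses none of them.

Put $i=i_2$, $j=j_2$ and $d=y(f_2)$. We have just shown that the axes of $d$ and $y$ in $T_j$ have no common edge. Their translation lengths are $2$ and $1$. So the translation length of $yd$ on $T_j$ is at least $3$ (see \cite[Section 1]{CM}).

On the other hand, $d$ translates its axis in $T_0$ by $-1$, and this axis contains $\ell$ by Proposition \ref{pr:cross}(b). By \eqref{eq:L}, $yd$ is then conjugate to $\tau^{-1}(d)=\lambda_+\lambda_-^{-1}(d)$, where all maps belong to direction $0$. By Lemma \ref{le:persist}, $\lambda_-^{-1}(d)$ is a label of the $i$-th tree of $\mu_0t$, and $\lambda_+$ identifies the $j$-th tree of $\mu_0t$ with $T_j$. In the seed $\mu_0t$ we have $b_{ji}=1$. So $yd$ has translation length $1$ on $T_j$, a contradiction.
\end{proof}

\subsection{Curves of type $E_8$}

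Let $B$ be a bipartite orientation of the diagram $E_8$. Plumb eight annuli, with oriented cores $C_1,\ldots,C_8$, into an oriented surface $S$ with intersection numbers $C_j\cdot C_i=b_{ij}$. We identify $H_1(S)$ with the root lattice, the $C_i$ being the simple roots $\alpha_i$. The intersection form is unimodular, so $\partial S$ is connected. Let $G=\pi_1(S)$, based on $\partial S$. It is free of rank $8$.

An oriented non-separating simple closed curve $C$ has a dual $G$-tree, whose edges are the lifts of $C$. Label each edge by the deck transformation that goes once along that lift. Orient the edges so that the signed length of $[o,go]$ is $g\cdot C$. Then \eqref{eq:L} defines $L_{C,\pm}$ and the Dehn twist $\tau_C$, which acts on homology by $\alpha\mapsto\alpha+(\alpha\cdot C)C$. We have
\begin{equation}\label{eq:signs}
L_{C,+}=\tau_CL_{C,-},\qquad L_{-C,\mp}=L_{C,\pm}^{-1}.
\end{equation}
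Lemma \ref{le:class} holds for this tree, with the same proof. We use the term \emph{$C$-regular} for it.

\begin{lemma}\label{le:curves}
There are oriented simple closed curves $C_1^t,\ldots,C_8^t$, one system for each seed $t$, with the following properties.

(a) Their classes form a basis of $H_1(S)$. We have $C^t_j\cdot C^t_i=b^t_{ij}$, and these two curves meet in $|b^t_{ij}|$ points.

(b) For $t'=\mu_kt$ there is a sign $\varepsilon=\varepsilon(t,k)=-\varepsilon(t',k)$ such that $C^{t'}_k=-C^t_k$ and, for $i\ne k$,
$$C_i^{t'}=\tau_{C_k^t}^{\,\varepsilon}(C_i^t)\ \text{ if }\ \varepsilon b^t_{ki}>0,\qquad C_i^{t'}=C_i^t\ \text{ otherwise.}$$

(c) Call $g\in G$ \emph{dual} to $C^t_i$ if, after an isotopy of the curves, it crosses $C^t_i$ once, positively, and misses the other seven. The elements dual to $C_1^t,\ldots,C_8^t$ and the boundary loop generate $G$.
\end{lemma}

\begin{proof}
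Number the simple roots so that $\alpha_i\cdot\alpha_j=-(\alpha_i,\alpha_j)$ for $i<j$, where $(\ ,\ )$ is the Cartan form. Consider the factorizations of the Coxeter element $s_{\alpha_1}\cdots s_{\alpha_8}$ into eight reflections. We use two results of Bessis \cite{Be}. First, the Hurwitz moves $(s_\alpha,s_\beta)\mapsto(s_\alpha s_\beta s_\alpha,s_\alpha)$ act transitively on these factorizations. Second, the reflections $s_\alpha$ have lifts $\sigma_\alpha$ to the Artin group, extending the standard generators, such that $\sigma_\alpha\sigma_\beta\sigma_\alpha^{-1}=\sigma_{s_\alpha(\beta)}$ whenever $s_\alpha$ precedes $s_\beta$ in a factorization.

Map $\sigma_{\alpha_i}$ to $\tau_{C_i}^{-1}$. Then $\sigma_\alpha$ is mapped to $\tau_{C_\alpha}^{-1}$ for a curve $C_\alpha$. A Hurwitz move preserves the property that $\alpha\cdot\beta=-(\alpha,\beta)$ whenever $s_\alpha$ precedes $s_\beta$. For such a pair, $\tau_\alpha^{-1}(\beta)=s_\alpha(\beta)$ in homology. By induction, $C_\alpha$ can be oriented so that its class is $\alpha$.

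Let $s_\alpha$ and $s_\beta$ occur in one factorization. If $(\alpha,\beta)=0$, then the two twists commute, so the curves are disjoint. Otherwise the twists satisfy the braid relation, so the curves meet once \cite[Section 3.5]{FM}. In that case the curve of the third reflection in $\langle s_\alpha,s_\beta\rangle$ is $\tau_{C_\alpha}^{\pm1}(C_\beta)$.

By a theorem of Speyer and Thomas \cite{ST}, the $c$-vectors $c_1,\ldots,c_8$ of a seed $t$ are roots whose reflections, in a suitable order, form a factorization of the Coxeter element. They form a basis. They mutate by $c'_k=-c_k$ and $c'_i=c_i+[\varepsilon b_{ki}]_+c_k$, where $\varepsilon$ is the sign of the root $c_k$. By induction, $c_j\cdot c_i=b^t_{ij}$. Put $C_i^t=C_{c_i}$. Then (a) holds. So does (b), the sign of the twist being determined by the homology class.

For (c) we use three facts about finite type \cite{FZ2,FZ4}. A seed, and hence its system of curves, is determined by its cluster. Every cluster variable occurs in a seed obtained from the initial one by mutations at sinks and sources. The clusters containing a given variable are connected by mutations that keep this variable.

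In the initial seed every curve has a dual element. A mutation at a sink or a source changes the unoriented curves by a homeomorphism, so this remains true after such mutations. An element dual to $C_i^t$ misses $C_k^t$ for $k\ne i$, so it remains dual after mutation at $k$. Hence every $C_i^t$ has a dual element.

Realize the curves $C_i^t$ as hyperbolic geodesics. Their union is connected, and by (a) every loop in its complement is homologous to zero. So the complement consists of disks and one annulus along $\partial S$. The geodesic representing a dual element shows that some segment of $C_i^t$ has this annulus on both sides. Extending short transversals across the annulus, we get eight disjoint simple arcs, the $i$-th of which crosses $C_i^t$ once and misses the other curves. These arcs are independent in $H_1(S,\partial S)$, so they cut $S$ into a disk. Closed up along $\partial S$, they give dual elements that generate $G$ together with the boundary loop.
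\end{proof}

\subsection{Laurent Phenomenon and proof of Theorem \ref{th:yes}}\label{sec:yes}

\begin{lemma}\label{le:upper}
Let $C$ and $D$ be oriented simple closed curves with linearly independent homology classes. Suppose that $\varepsilon D$ crosses $C$ only positively, where $\varepsilon=\pm1$. If $f\in\QQ G$ is both $C$-regular and $D$-regular, then $L_{D,\varepsilon}(f)$ is $C$-regular.
\end{lemma}

\begin{proof}
For a loop $\gamma$ transverse to the curves, define $E(\gamma)\in\QQ G$ by inserting $1+C$ at each negative crossing of $\gamma$ with $C$. This element is $C$-regular, because $L_{C,+}(E(\gamma))$ is obtained from $\gamma$ by inserting $1+C$ at each positive crossing. By Lemma \ref{le:class}, the elements $E(\gamma)$ span the space $U$ of $C$-regular elements.

For $m\ge1$, let $\partial_m$ send a loop to the signed sum, over its crossings with $D$, of the loops obtained by inserting $D^{\varepsilon m}$ at that crossing. We claim that $\partial_m(U)\subset U$. Consider the terms of $\partial_mE(\gamma)$.

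A crossing of $D$ with $\gamma$ itself contributes $\pm E(\gamma')$, where $\gamma'$ is $\gamma$ with $D^{\varepsilon m}$ inserted. Indeed, the insertion creates no negative crossings with $C$.

Now take a crossing of $D$ with the copy of $C$ inserted at a negative crossing of $\gamma$. The new path arrives from the positive side of $C$ and follows $C$. It then runs along $D^{\varepsilon m}$, follows $C$ again, and leaves on the negative side. The loop $D^{\varepsilon m}$ starts on the positive side of $C$ and returns on the negative side. So we can push the first stretch along $C$ to the positive side, and the second one to the negative side. This part of the path then has no negative crossing, and the contribution is again of the form $\pm E(\gamma')$. The claim follows.

By Lemma \ref{le:class} for the curve $D$, we have
$$L_{D,\varepsilon}=\exp\Bigl(\sum_{m\ge1}\frac{(-1)^{m-1}}{m}\,\partial_m\Bigr).$$
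The space $U$ is graded by $H_1(S)/\ZZ C$, and $\partial_m$ has degree $\varepsilon mD$. So each graded component of $L_{D,\varepsilon}(f)$ is a finite sum of elements of $U$. Only finitely many components are nonzero, since $f$ is $D$-regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:yes}]
It suffices to treat $E_8$, since the other two types are principal submatrices. Let $\FF$ be the free skew field of $G$. For $C=C_k^t$, the homomorphism $L_{C,\varepsilon}:G\to\FF^\times$ fixes the boundary loop and the elements dual to the other curves. It sends an element $x$ dual to $C$ to $(1+y^\varepsilon)x$, where $y$ is a label that it also fixes. By Lemma \ref{le:curves}(c), its image generates $\FF$. So it extends to an automorphism of $\FF$, by Proposition \ref{pr:free}(b).

Define automorphisms $\iota_t$ of $\FF$ by taking the identity at the initial seed and putting
$$\iota_{\mu_kt}=\iota_t\circ L_{C_k^t,\,\varepsilon(t,k)}^{-1}.$$
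By \eqref{eq:signs}, this rule is symmetric in the two seeds. Let $H$ be generated by the boundary loop. Let $X_{i,t}$ be the image under $\iota_t$ of the set of elements dual to $C_i^t$. For $k\ne i$, these elements are fixed by the twist and by the operators $L$ of $C_k^t$, so $X_{i,\mu_kt}=X_{i,t}$. By Lemma \ref{le:curves}(c), $G_t=\iota_t(G)$, which is free. Let $\AA\subset\FF$ be the algebra generated by all $G_t$. We check Definition \ref{def:main}.

For (i), put $\deg_i\iota_t(g)=g\cdot C_i^t$. Condition (iv) follows from Proposition \ref{pr:free}(a), because $\FF$ is the free skew field of each $G_t$.

For (ii), let $t'=\mu_kt$ and let $w$ be dual to $C_k^{t'}$. It crosses $C_k^t$ once, negatively. Hence
$$\iota_{t'}(w)=\iota_t(w+y^\varepsilon w),$$
where $y$ is the label of this crossing. We have $\deg\iota_t(y)=b_k$ and $\iota_t(y)=\iota_{t'}(y)\in G_t\cap G_{t'}$. For $i\ne k$, the equality $w\cdot C_i^{t'}=0$ gives $w\cdot C_i^t=[\varepsilon b_{ki}]_+=[-\varepsilon b_{ik}]_+$. So the two terms have the degrees required in \eqref{eq:exchange}.

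For (iii), let $U_t\subset\QQ G$ be the space of elements that are regular for all eight curves $C_i^t$. Let $f\in U_t$, and put $D=C_k^t$. By \eqref{eq:signs}, $f'=L_{D,\varepsilon}(f)$ lies in $\QQ G$ and is $C_k^{t'}$-regular. Now let $i\ne k$.

If $\varepsilon b_{ki}\le0$, then $C_i^{t'}=C_i^t$, and Lemma \ref{le:upper} shows that $f'$ is $C_i^{t'}$-regular. If $\varepsilon b_{ki}>0$, the same lemma shows that $L_{D,-\varepsilon}(f)$ is $C_i^t$-regular. Applying $\tau_D^{\,\varepsilon}$, we see again that $f'$ is $C_i^{t'}$-regular.

Thus $f'\in U_{t'}$ and $\iota_t(f)=\iota_{t'}(f')$. It follows that $\iota_t(U_t)$ does not depend on $t$. This space contains every $X_{i,t}$ and is contained in every $\QQ G_t$. The theorem is proved.
\end{proof}

\section{Appendix: Orderable groups and skew fields}

\begin{lemma}\label{le:cyclic}
Let $G$ be an orderable group without subgroups $\ZZ^2$, and let $\deg:G\to\ZZ^n$ be a homomorphism. Suppose that $\deg y\ne0$ and that $g$ commutes with a nontrivial power of $y$. Then $\deg g\in\QQ\deg y$. If $\deg g=0$ then $g=1$, and if $\deg g=\deg y$ then $g=y$.
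\end{lemma}

\begin{proof}
Roots in an orderable group are unique. So $(gyg^{-1})^m=y^m$ implies that $g$ commutes with $y$. The group $\langle g,y\rangle$ is then abelian, torsion-free and not isomorphic to $\ZZ^2$. Hence it is infinite cyclic, and $\deg$ is injective on it.
\end{proof}

For an ordered group $G$, the series $\sum a_gg$ with well-ordered support form the skew field $\QQ((G))$. Free groups are orderable. The \emph{free skew field} of a free group $G$ is the universal skew field of fractions of $\QQ G$ \cite{Co}. Part (a) of the next proposition is due to Lewin \cite{Le}. Part (b) is due to Schofield \cite[Theorem 10.11]{Sch}; see also the Appendix of \cite{BR2}.

\begin{proposition}\label{pr:free}
Let $G$ be a free group of finite rank $r$, and let $\FF$ be its free skew field.

(a) For every ordering of $G$, the skew subfield of $\QQ((G))$ generated by $\QQ G$ is $\FF$.

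(b) Any $r$ elements that generate $\FF$ as a skew field are free generators of $\FF$.
\end{proposition}

\end{document}
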